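\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Simple B\'ezout domains]{Elementary divisors over simple B\'ezout domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A simple B\'ezout domain is an elementary divisor ring exactly when, for each
$a\neq0$, the identity is a sum of two elements of the form $uav$. Zabavsky,
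Romaniv and Sagan asked whether there is a B\'ezout domain in which the least
number of summands that suffices for all $a\neq 0$ is an integer $n\ge3$. We
construct one with $n=3$. It is a subring of a free field, and the obstruction
to two summands is a Chern class. We also construct a simple B\'ezout domain of
stable range one in which the number of summands is unbounded. Finally, we
answer a second question of the same authors by exhibiting a B\'ezout ring of
stable range two that is not Hermite.
\end{abstract}
\maketitle

\section{Introduction}

Every matrix over a commutative principal ideal domain can be brought, by
invertible row and column transformations, to a diagonal form in which each
entry $d_i$ divides the next one. Over a noncommutative ring $R$, the
appropriate divisibility condition is
\begin{equation}
Rd_{i+1}R\subseteq d_iR\cap Rd_i,
\label{1.1}
\end{equation}
and $R$ is an {\em elementary divisor ring} if all matrices over $R$ admit such
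a reduction \cite{kap}. These rings are {\em Hermite}: each row $(a,b)$ can be
brought to the form $(d,0)$ by an invertible matrix (right Hermite), and
similarly for columns (left Hermite). Hermite rings, in turn, are {\em
B\'ezout}: their finitely generated right ideals and left ideals are principal.

\smallskip

For a simple domain, condition \eqref{1.1} forces every nonzero diagonal entry
but the last to be a unit. For $a\ne0$, let $s(a)$ be the least $n$ for which the
equation
\begin{equation}
u_1av_1+\dots+u_nav_n=1
\label{1.2}
\end{equation}
has a solution in $R$. Thus $R$ is simple if and only if all the numbers $s(a)$
are finite. It is called {\em $n$-simple} if their maximum is $n$. A reduction of
$\diag(a,a)$ over a simple domain produces a solution of \eqref{1.2} with $n=2$.
Zabavsky proved that a simple B\'ezout domain is an elementary divisor ring if
and only if $s(a)\le2$ for all $a\neq 0$; see \cite[Chapter 4]{zab}. Weaker
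reductions over $n$-simple B\'ezout domains were obtained by Bovdi and Zabavsky
\cite{bz}. The following problem is posed by Zabavsky, Romaniv and Sagan in
\cite[Section 2]{zrs}.

\smallskip
\begin{center}
{\em Is there an $n$-simple B\'ezout domain with $n\ge3$?}
\end{center}
\smallskip

To our knowledge, it has not even been known whether a simple B\'ezout domain can
fail to be an elementary divisor ring. H\"agg and M\"ortberg \cite{hm} recently
found a commutative B\'ezout domain that is not an elementary divisor ring, but
this does not decide the simple case, since commutative simple rings are fields.

\smallskip

We answer the question affirmatively by constructing a $3$-simple B\'ezout domain
(Theorem \ref{T:main}). As in \cite{hm}, ideals are made principal one at a time
while an obstruction coming from a vector bundle is kept. Our ring is built inside a
free field from elements that stay bounded along a sequence of families of
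matrices. The two operations that we perform on bundles, and the use of Chern
classes to control them, are taken from Villadsen's constructions of simple
$C^*$-algebras \cite{vil1,vil2}; see also \cite{ror}.

\smallskip

Section 2 collects the facts on free fields and vector bundles that we need.
In Section 3 we show that a prime matrix over a free algebra loses rank, on
tuples of $N\times N$ matrices, only in codimension $N-O(1)$. The obstruction is
introduced in Section 4, and the main theorem is proved in Section 5. Section 6
is independent of the rest. There we construct, in every characteristic, a simple
B\'ezout domain of stable range one on which $s$ is unbounded. We also give a
negative answer to the other question raised in \cite[Section 2]{zrs}, whether a
right B\'ezout ring of stable range two must be right Hermite.

\section{Background}

All rings and homomorphisms are unital. In Sections 2--5, $k\subset\C$ is the field
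of algebraic numbers and $\cF=k\langle x_1,x_2,\dots\rangle$ is the free algebra
on countably many variables.

\subsection{The free field}
Let $\cQ$ be the universal division ring of fractions of $\cF$. It is countable.
The first three facts below can be found in \cite[Chapters 2 and 7]{cohn}. For
the last one, see \cite{ami} and \cite[Section 2]{kvv}.
\begin{enumerate}
\item[(F1)] Submodules of free $\cF$-modules (left or right) are free, of unique
rank. For each $n$, the $n$-generated submodules of a free module satisfy the
ascending chain condition.
\item[(F2)] Each element of $\cQ$ is an entry of $P^{-1}$ for some square matrix
$P$ over $\cF$. An $n\times n$ matrix over $\cF$ is invertible over $\cQ$ unless it
is a product of an $n\times(n-1)$ and an $(n-1)\times n$ matrix over $\cF$.
\item[(F3)] Each homomorphism from $\cF$ to a division ring extends to a local
subring of $\cQ$, in such a way that the kernel is the maximal ideal.
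\item[(F4)] If a matrix $P$ over $\cF$ is invertible over $\cQ$, then $\eta(P)$ is
invertible for some $m\ge 1$ and some $k$-algebra homomorphism $\eta:\cF\to M_m(k)$.
\end{enumerate}

\subsection{Vector bundles}
By a {\em base} we mean a finite product $K$ of complex projective spaces,
possibly a point, and $\dim K$ is its complex dimension. Bundles are smooth
complex vector bundles with Hermitian metrics. Sections and bundle maps need only
be continuous, and $\|\cdot\|$ is the supremum over $K$ of the operator norm. We
use two standard consequences of obstruction theory; see \cite[Chapter 9]{hus}.
\begin{enumerate}
\item[(V1)] If $\rk E'-\rk E\ge\dim K$, then $E$ is isomorphic to a subbundle of $E'$.
\item[(V2)] If $E\oplus G\cong E'\oplus G$ and $\rk E\ge\dim K$, then $E\cong E'$.
\end{enumerate}
By polar decomposition, the isomorphisms may be taken isometric. The total Chern
class $c(E)$ is taken in rational cohomology.

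\subsection{Evaluation}
An {\em assignment} on a nonzero bundle $E$ is a sequence $\xi=(\xi_\nu)_{\nu\ge1}$ of
$k$-algebra homomorphisms from $\cF$ to the algebra of sections of $\End E$. It is
specified by giving arbitrary values to the variables. A square matrix $P$ over
$\cF$ is {\em $\xi$-regular} if $\xi_\nu(P)$ is invertible for every $\nu$. Such a
matrix is invertible over $\cQ$, by (F2).

Let $\cQ_\xi\subseteq\cQ$ be the set of entries of inverses of $\xi$-regular
matrices. A block triangular matrix with $\xi$-regular diagonal blocks is
$\xi$-regular. Therefore $\cQ_\xi$ is a subalgebra containing $\cF$
\cite[Section 7.1]{cohn}. Taking block sums, we also see that any finite set
$S\subset\cQ_\xi$ consists of entries of $P^{-1}$ for a single $\xi$-regular $P$.
We call such a $P$ a {\em denominator} for $S$.

\begin{lemma}
Each $\xi_\nu$ extends to a homomorphism on $\cQ_\xi$. If $U$ is a square matrix
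over $\cQ_\xi$ and $\xi_\nu(U)$ is invertible for all $\nu$, then $U$ is
invertible over $\cQ_\xi$.
\label{L:eval}
\end{lemma}

\begin{proof}
We must show that the rule $P^{-1}\mapsto\xi_\nu(P)^{-1}$, read entrywise, is well
defined and gives a homomorphism. This can be checked at each point of $K$, where
$\xi_\nu$ becomes a homomorphism $\eta:\cF\to M_N(\C)$. Send the variables to
generic $N\times N$ matrices. By a theorem of Amitsur, these generate a division
ring $D$ of matrices of rational functions. By (F3), the map $\cF\to D$ extends
to a local subring $\cQ_0\subseteq\cQ$, with kernel its maximal ideal. If $\eta(P)$
is invertible, then $P$ has nonzero determinant at the generic matrices. So it is
invertible over $D$, and hence over $\cQ_0$. Thus $\cQ_\xi\subseteq\cQ_0$, and the
image of $\cQ_\xi$ consists of matrices of rational functions defined at $\eta$.
Evaluation at $\eta$ gives the required homomorphism.

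For the second statement, use block sums to write $U=\alpha P^{-1}\beta$, where $P$
is $\xi$-regular and $\alpha,\beta$ are matrices over $k$. By the Schur complement
formula, $\left[\begin{smallmatrix}P&\beta\\ \alpha&0\end{smallmatrix}\right]$ is
$\xi$-regular, and $-U^{-1}$ is a corner of its inverse.
\end{proof}

The values of $S$ are entries of $\xi_\nu(P)^{-1}$, where $P$ is a denominator.
Hence they depend continuously on the values of the finitely many variables
occurring in $P$, they do not depend on the other variables, and they respect
direct sums of assignments for which $P$ is regular.

\section{Prime matrices and their degeneracy sets}

\begin{definition}
A matrix $B$ over $\cF$ is {\em left prime} if in every factorization $B=B'B''$
over $\cF$ with $B'$ square, $B'$ is invertible over $\cF$. It is {\em right prime}
if in every such factorization with $B''$ square, $B''$ is invertible over $\cF$.
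\end{definition}

Transposition, combined with the reversal of words in $\cF$, interchanges the two
notions. In the next two lemmas it is therefore enough to prove the left versions.

\begin{lemma}
Let $A$ be an $n\times m$ matrix over $\cF$. If $A$ has rank $n$ over $\cQ$, then
$A=A'B$, where $B$ is left prime and $A'$ is a square matrix over $\cF$ invertible
over $\cQ$. If $A$ has rank $m$, then similarly $A=BA'$ with $B$ right prime.
\label{L:factor}
\end{lemma}

\begin{proof}
Among all factorizations $A=A'B$ with $A'$ of size $n\times n$, use (F1) to choose
one for which the left module generated by the rows of $B$ is maximal. Both
factors have rank $n$. If $B=B'B''$ with $B'$ square, then maximality gives
$B''=TB$ for some $T$ over $\cF$. Hence $B'T=I$, and $B'$ is invertible.
\end{proof}

The dimension count in the next proof is of the kind used for general
representations of quivers in \cite{sch}.

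\begin{lemma}
Let $B$ be a left prime (respectively, right prime) matrix in the variables
$x_1,\dots,x_g$. There is a constant $\gamma$ such that, for every $N$, the set of
$\eta\in M_N(\C)^g$ at which $B(\eta)$ is not surjective (respectively, not
injective) is an algebraic set of codimension at least $N-\gamma$.
\label{L:codim}
\end{lemma}

\begin{proof}
The set is defined over the algebraically closed field $k$, so we may compute its
dimension over $k$. Let $B$ have $n$ rows and entries of degree at most $d$, and
suppose that $B(\eta)$ is not surjective, where $\eta\in M_N(k)^g$. Make the row
space $V=k^N$ a right $\cF$-module, with $x_j$ acting as $\eta_j$ for $j\le g$ and
as $0$ otherwise. A nonzero row annihilating $B(\eta)$ gives a nonzero module
homomorphism $\varphi:\cF^n\to V$ that kills the columns of $B$.

Let $e_1,\dots,e_n$ be the basis of $\cF^n$. Let $W$ be the span of the vectors
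$\varphi(e_iw)$, where $w$ runs over the words in $x_1,\dots,x_g$ of length at most
$d$. Then $r=\dim W$ satisfies $1\le r\le r_0$, where $r_0$ depends only on $B$. Put
$$
Z=\Big\{(w_0,\dots,w_g)\in W^{g+1}:\ w_0+\sum_{j=1}^gw_j\eta_j=0\Big\}.
$$
We claim that
\begin{equation}
\dim Z\ge r+1.
\label{3.1}
\end{equation}
Let $J\subseteq W\otimes_k\cF$ be the submodule generated by the elements
$w_0\otimes1+\sum_jw_j\otimes x_j$ with $(w_0,\dots,w_g)\in Z$, and let
$C=(W\otimes_k\cF)/J$. The inclusion $W\subseteq V$ induces a nonzero map $C\to V$,
so $C\neq0$. Define $\psi:\cF^n\to C$ by $\psi(e_i)=\varphi(e_i)\otimes1+J$.
Induction on the length of $w$ shows that
$\psi(e_iw)=\varphi(e_iw)\otimes1+J$ for all the words $w$ above. Hence $\psi$ is
onto and kills the columns of $B$. Schanuel's lemma gives
$$
\ker\psi\oplus\cF^r\cong J\oplus\cF^n.
$$
If $\dim Z\le r$, then $J$ is free of rank at most $r$, so $\ker\psi$ is free of rank
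at most $n$. Let $B'$ be an $n\times n$ matrix whose columns generate $\ker\psi$.
It is a left factor of $B$, and it is not invertible since $C\ne0$. This
contradiction proves \eqref{3.1}.

Now fix $r$. A basis of $W$ depends on $rN$ parameters. An $(r+1)$-dimensional
subspace $Z_0\subseteq W^{g+1}$ depends on at most $(r+1)r(g+1)$ further
parameters. If $Z_0\subseteq Z$, then $Z_0$ projects injectively to the last $g$
components, and the linear map
$$
W^g\to V,\qquad (w_1,\dots,w_g)\mapsto\sum_jw_j\eta_j,
$$
is prescribed on a subspace of dimension $r+1$. Every linear map $W^g\to V$ arises
from some $\eta$, so this confines $\eta$ to an affine subspace of codimension
$(r+1)N$. The tuples $\eta$ in question therefore lie in a set of dimension at most
$gN^2-N+(r+1)r(g+1)$, and $\gamma=(r_0+1)r_0(g+1)$ has the required property.
\end{proof}

By a {\em line} we mean a one-dimensional right subspace of the column space
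$\cQ^2$. Every line can be described by a system that is prime on both sides.

\begin{lemma}
For each line $\ell$ there is a left prime $n\times(n+1)$ matrix
$B=\begin{bmatrix}B_1&B_2\end{bmatrix}$, where $B_1$ has two columns and $B_2$ is
right prime, such that $\ell$ is the projection of $\ker B\subset\cQ^{n+1}$ to the
first two coordinates.
\label{L:line}
\end{lemma}

\begin{proof}
Interchanging the two coordinates if necessary, we may assume that $\ell$ is
spanned by $(1,q)^{\top}$. By (F2), $q=\alpha P^{-1}\beta$, where $P$ is a matrix
over $\cF$, say of size $n-1$, and $\alpha$, $\beta$ are a row and a column over $k$.
The matrix
$$
A=\begin{bmatrix}-\beta&0&P\\0&1&-\alpha\end{bmatrix}
$$
has rank $n$, its last $n-1$ columns have rank $n-1$, and its kernel projects onto
$\ell$. By Lemma \ref{L:factor} we may write $A=A'\begin{bmatrix}B_1&C\end{bmatrix}$
with the second factor left prime, and then $C=B_2A''$ with $B_2$ right prime. Since
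$A'$ and $A''$ are invertible over $\cQ$, the kernel of
$B=\begin{bmatrix}B_1&B_2\end{bmatrix}$ still projects onto $\ell$. Every left factor
of $B$ is a left factor of $\begin{bmatrix}B_1&C\end{bmatrix}=B\diag(I_2,A'')$, so
$B$ is left prime.
\end{proof}

\section{Admissible sets and the obstruction}

We now single out the finite subsets of $\cQ$ that will be allowed in our ring.

\begin{definition}
Let $S\subset\cQ$ be a finite set containing $x_1$. A {\em test} for $S$ consists of
a base $K$, a bundle $E$ on $K$, a subbundle $M\subseteq E$ and an assignment $\xi$
on $E$ such that
\begin{enumerate}
\item[(T1)] $S\subset\cQ_\xi$ and $\sup_\nu\|\xi_\nu(a)\|<\infty$ for all $a\in S$;
\item[(T2)] $\|\xi_\nu(x_1)|_M\|\to0$ as $\nu\to\infty$;
\item[(T3)] $c(E)c(M)^{-2}$ has a nonzero component in $H^{2r}(K;\mathbb Q)$ for some
$r>\rk E-2\rk M$;
\item[(T4)] $\rk E-\dim K\ge1$.
\end{enumerate}
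The set $S$ is {\em admissible} if it has a test.
\end{definition}

Only the elements of $S$ are required to be bounded; variables outside $S$ need not
be. Condition (T1) passes to the subalgebra $k[S]\subset\cQ$ generated by $S$.

\begin{example}
The set $\{x_1\}$ is admissible. Take a point for $K$, let $E=M=\C$, and give all
variables the value $0$. Then (T3) holds with $r=0$.
\label{E:start}
\end{example}

\begin{lemma}
If $S$ is admissible, then the equation $u_1x_1v_1+u_2x_1v_2=1$ has no solution in
$k[S]$.
\label{L:obstruction}
\end{lemma}

\begin{proof}
Suppose that there is a solution, and take a test for $S$. Let $b$ be a common bound
for the norms of all $\xi_\nu(u_i)$ and $\xi_\nu(v_i)$. Choose $\nu$ such that
$2b^2\|\xi_\nu(x_1)|_M\|<1$. If $e$ is a vector in a fiber of $E$ and both
$\xi_\nu(v_1)e$ and $\xi_\nu(v_2)e$ lie in $M$, then the equation gives
$|e|\le2b^2\|\xi_\nu(x_1)|_M\|\,|e|$, so $e=0$. Thus $\xi_\nu(v_1)$ and
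$\xi_\nu(v_2)$ induce a fiberwise injective map
$$
E\to(E/M)\oplus(E/M).
$$
Its cokernel is a bundle of rank $\rk E-2\rk M$ with total Chern class
$c(E)c(M)^{-2}$. The Chern classes of a bundle vanish above its rank, which
contradicts (T3).
\end{proof}

\begin{lemma}
An admissible set has tests with $\rk E-\dim K$ arbitrarily large.
\label{L:power}
\end{lemma}

\begin{proof}
Given a test $(K,E,M,\xi)$ and an integer $t\ge1$, pull back $E$, $M$ and $\xi$ along
the $t$ projections $K^t\to K$ and take direct sums. Conditions (T1) and (T2) are
preserved, and the ranks and the dimension are multiplied by $t$. Take the largest
$r$ in (T3). The component of degree $2tr$ of the new class is the external product
of $t$ copies of the old component of degree $2r$. It is nonzero by the K\"unneth
formula, so (T3) is preserved too.
\end{proof}

\section{A $3$-simple B\'ezout domain}

An admissible set can be enlarged in two ways. The first will make our ring
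B\'ezout, and the second will make it simple.

\subsection{Splitting off a line}
Here the test is moved away from the degeneracy sets of Section 3.

\begin{lemma}
Let $S$ be admissible and let $\ell$ be a line. There is a matrix $U\in\GL_2(\cQ)$
whose second column spans $\ell$, such that $S$ together with the entries of $U$ and
$U^{-1}$ is admissible.
\label{L:split}
\end{lemma}

\begin{proof}
Take $B=\begin{bmatrix}B_1&B_2\end{bmatrix}$ from Lemma \ref{L:line}, and let $\gamma$
be a constant that serves for both $B$ and $B_2$ in Lemma \ref{L:codim}. By Lemma
\ref{L:power}, there is a test $(K,E,M,\xi)$ for $S$ with $N-\dim K>\gamma$, where
$N=\rk E$. Let $P$ be a denominator for $S$, and choose $g$ so that $P$ and $B$
involve only $x_1,\dots,x_g$.

The tuples $\eta\in M_N(\C)^g$ at which $B(\eta)$ is not surjective or $B_2(\eta)$
is not injective form an algebraic set invariant under simultaneous conjugation.
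It determines a subset of the total space of $(\End E)^g$. This subset is a finite
union of submanifolds of real codimension at least $2(N-\gamma)$, which exceeds the
real dimension of $K$. By transversality, the sections avoiding it are uniformly
dense. For each $\nu$, replace $(\xi_\nu(x_1),\dots,\xi_\nu(x_g))$ by such a section,
so close to the original that $\xi_\nu(P)$ remains invertible and the value of each
element of $S$ changes by less than $1/\nu$. We still have a test for $S$, and now
$$
\xi_\nu(B):E^{n+1}\to E^n\ \text{ is surjective},\qquad
\xi_\nu(B_2):E^{n-1}\to E^n\ \text{ is injective}
$$
on every fiber.

Let $G_\nu=\ker\xi_\nu(B)$. It is a bundle with $G_\nu\oplus E^n\cong E^{n+1}$, so
$G_\nu\cong E$ by (V2). As $\xi_\nu(B_2)$ is injective, the projection to the first two
coordinates maps $G_\nu$ isomorphically onto a subbundle $H_\nu\subset E^2$. Since
$H_\nu^\perp\oplus H_\nu=E^2$, a second application of (V2) gives
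$H_\nu^\perp\cong E$. Choose isometric isomorphisms
$$
\theta_\nu:E\to H_\nu,\qquad\theta'_\nu:E\to H_\nu^\perp,
$$
and let $\kappa_\nu:E\to G_\nu$ be the isomorphism lifting $\theta_\nu$.

Take a row $y$ of $n+1$ variables and a column $z$ of two variables, all distinct and
of index greater than $g$. Redefine their values so that
$$
\xi_\nu(y)\kappa_\nu=1_E,\qquad\xi_\nu(z)=\theta'_\nu .
$$
This does not affect the values of $P$, $B$ or $S$. The square matrix
$T=\left[\begin{smallmatrix}B\\y\end{smallmatrix}\right]$ is now $\xi$-regular, because
$\xi_\nu(y)$ is injective on $G_\nu$. The last column of $T^{-1}$ lies in $\ker B$ and
has value $\kappa_\nu$. Let $w\in\cQ_\xi^2$ consist of its first two entries. Then
$w\in\ell$ and $\xi_\nu(w)=\theta_\nu$; in particular, $w$ spans $\ell$. The matrix
$U=\begin{bmatrix}z&w\end{bmatrix}$ has the unitary value
$\begin{bmatrix}\theta'_\nu&\theta_\nu\end{bmatrix}$ for every $\nu$. By Lemma
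\ref{L:eval}, $U$ is invertible over $\cQ_\xi$. All values of the entries of $U$ and
$U^{-1}$ have norm at most $1$, so we have a test for the enlarged set.
\end{proof}

\subsection{Three summands}
Here we add to $E$ a large summand on which a given element is invertible. Twisting
this summand by a line bundle preserves (T3).

\begin{lemma}
Let $S$ be admissible and let $0\ne a\in k[S]$. There is an admissible set
$S'\supseteq S$ such that equation \eqref{1.2} with $n=3$ has a solution in $k[S']$.
\label{L:three}
\end{lemma}

\begin{proof}
We may assume that $a\in S$. Take a test $(K,E,M,\xi)$ and a denominator $P$ for $S$,
and put $N=\rk E$. By (F2), $a^{-1}$ is an entry of $P_1^{-1}$ for some $P_1$ over
$\cF$. By (F4), there is an $\eta:\cF\to M_m(k)$ at which $\diag(P,P_1)$ is invertible.
Replacing $\eta$ by a direct sum of copies of itself, we may assume that $m\ge2N$.
Lemma \ref{L:eval}, applied to the constant assignment $\eta$ over a point, shows that
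$\eta(a)$ is invertible.

Let $L$ be the hyperplane bundle on $\C P^m$. Suppressing pullbacks from the notation,
put
$$
K'=K\times\C P^m,\qquad G=\C^m\otimes L,\qquad E'=E\oplus G,\qquad
\xi'_\nu=\xi_\nu\oplus(\eta\otimes1_L).
$$
Then $(K',E',M,\xi')$ satisfies (T1), (T2) and (T4). With $h=c_1(L)$ we have
$$
c(E')c(M)^{-2}=c(E)c(M)^{-2}(1+h)^m .
$$
Since $h^m\ne0$, the K\"unneth formula shows that (T3) holds with $r+m$ in place of $r$.
So we have a new test for $S$.

Next,
$$
\rk G^3-\rk E'=2m-N\ge N+m>\dim K'.
$$
By (V1), there is an isometric embedding $E'\to G^3$. Its components $j_i:E'\to G$
satisfy $\sum_{i=1}^3j_i^*j_i=1_{E'}$. Take six distinct variables $u_i,v_i$ not
occurring in $P$, and redefine their values by
$$
\xi'_\nu(v_i)=j_i,\qquad\xi'_\nu(u_i)=j_i^*\,(\eta(a)^{-1}\otimes1_L)\,p_G,
$$
where $p_G$ is the projection of $E'$ onto $G$. These values do not depend on $\nu$.
The element $f=\sum_{i=1}^3u_iav_i$ has value $1_{E'}$ for all $\nu$. By Lemma
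\ref{L:eval}, $f$ is invertible in $\cQ_{\xi'}$, and $f^{-1}$ has value $1_{E'}$ as
well. Hence the set $S'$ obtained by adjoining the $u_i$, the $v_i$ and $f^{-1}$ to $S$ is
admissible, and $\sum_{i=1}^3(f^{-1}u_i)av_i=1$.
\end{proof}

We can now answer the question from the introduction.

\begin{theorem}
There is a countable $3$-simple B\'ezout domain. More precisely, there is a subalgebra
$R\subset\cQ$ containing $x_1$ which is left and right B\'ezout and in which
$$
s(a)\le3\quad\text{for all }a\neq0,\qquad s(x_1)=3.
$$
In particular, $R$ is not an elementary divisor ring.
\label{T:main}
\end{theorem}

\begin{proof}
List all lines as $\ell_1,\ell_2,\dots$, and list the nonzero elements of $\cQ$ as
$a_1,a_2,\dots$, each occurring infinitely often. Start from the admissible set
$S_0=\{x_1\}$ of Example \ref{E:start}. To obtain $S_i$ from $S_{i-1}$, apply Lemma
\ref{L:split} to $\ell_i$; then, if $a_i\in k[S_{i-1}]$, apply Lemma \ref{L:three} to
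$a_i$. Let
$$
R=\bigcup_{i\ge0}k[S_i].
$$
This is a domain, being a subring of $\cQ$. Every nonzero $a\in R$ is treated at some
step, so $s(a)\le3$. A solution of $u_1x_1v_1+u_2x_1v_2=1$ in $R$ would lie in some
$k[S_i]$, contrary to Lemma \ref{L:obstruction}. Hence $s(x_1)=3$, and
$\diag(x_1,x_1)$ has no diagonal form satisfying \eqref{1.1}.

Finally, let $a,b\in R$ not both be zero. Every line is spanned by the second column of
some $U\in\GL_2(R)$. For the line annihilated by the row $(a,b)$, we get $(a,b)U=(d,0)$,
whence $aR+bR=dR$. For the line spanned by $(a,b)^\top$, we get
$U^{-1}(a,b)^\top=(0,d')^\top$, whence $Ra+Rb=Rd'$.
\end{proof}

\begin{remark}
We do not know whether there are $n$-simple B\'ezout domains with $4\le n<\infty$. To
exclude three summands as in Lemma \ref{L:obstruction}, one would need
$\dim K>2\rk E-3\rk M$. This conflicts with (T4) once $\rk M\le\frac13\rk E$.
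\end{remark}

\section{Two further examples}

Recall that a ring $R$ has {\em stable range at most $n$} if, whenever
$a_1R+\dots+a_nR+bR=R$, there are $y_i\in R$ with $\sum_i(a_i+by_i)R=R$.

\subsection{Unboundedly many summands}
The next example is a union of localized polynomial rings over division algebras, with
embeddings obtained by interpolation. The way in which ranks are kept small is
an algebraic counterpart of Goodearl's construction of simple $C^*$-algebras
\cite{goo}.

\begin{theorem}
For every field $k_0$ there is a simple $k_0$-algebra $R$ which is a B\'ezout domain of
stable range one, and in which the numbers $s(a)$ are unbounded.
\label{T:unbounded}
\end{theorem}

\begin{proof}
Let $Z=\overline{k_0}(y,z)$ be a rational function field over the algebraic closure of
$k_0$. Choose distinct primes $d_j\ge2^{j+1}$ $(j\ge1)$ different from the
characteristic. The symbol algebra $\Delta_j=(y,z)_{d_j}$ is a central division
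$Z$-algebra of degree $d_j$. Since the degrees are pairwise coprime,
$D_j=\Delta_1\otimes_Z\dots\otimes_Z\Delta_j$ is a central division algebra, of degree
$N_j=d_1\cdots d_j$. Choose a chain of finite separable extensions $L_j=Z(\lambda_j)$
such that $L_j$ splits $\Delta_j$, and let $\pi_j$ be the minimal polynomial of
$\lambda_j$ over $Z$. Put
$$
O_j=Z[t]_{(\pi_j)},\qquad C_j=\Delta_j\otimes_ZO_j,\qquad A_j=D_j\otimes_ZO_j .
$$
The ring $A_j$ is a central localization of $D_j[t]$, so it is a left and right
principal ideal domain. Its nonzero two-sided ideals are the $\pi_j^mA_j$, its Jacobson
radical is $\pi_jA_j$, and $A_j/\pi_jA_j\cong M_{N_j}(L_j)$. The same description applies
to $C_j$. Being semilocal, $A_j$ has stable range one \cite{bass}.

Let $j\ge2$ and $d=d_j$. The substitution $t=\lambda_j+\tau$ embeds $C_j$ in
$M_d(L_j[[\tau]])$. By separability, it induces an isomorphism
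$\Delta_j[t]/(\pi_j^2)\cong M_d(L_j[\tau]/(\tau^2))$. Hence there is a polynomial
$p_j\in\Delta_j[t]$ satisfying the interpolation condition
\begin{equation}
p_j\equiv\lambda_{j-1}I+H\pmod{\tau^2},\qquad
H=\begin{bmatrix}0&1\\ \tau&0\end{bmatrix}\oplus\tau I_{d-2}.
\label{6.1}
\end{equation}
Modulo $\tau$, the only eigenvalue of $p_j$ is $\lambda_{j-1}$. So $f(p_j)$ is a unit of
$C_j$ whenever $f\in Z[t]$ is prime to $\pi_{j-1}$, and $t\mapsto p_j$ defines a
homomorphism
$$
A_{j-1}=D_{j-1}\otimes O_{j-1}\longrightarrow D_{j-1}\otimes C_j=A_j .
$$
Since $\tau H^{-1}$ has entries in $L_j[[\tau]]$, \eqref{6.1} shows that
$p_j-\lambda_{j-1}I$ is $H$ times an invertible matrix over $L_j[[\tau]]$. As
$\lambda_{j-1}$ is a simple root of $\pi_{j-1}$, the determinant of $u=\pi_{j-1}(p_j)$ has
$\tau$-adic order $d-1$. Therefore $u^m\notin\pi_j^mA_j$ for every $m\ge1$. It follows that
$A_{j-1}\to A_j$ is injective, and that $\pi_{j-1}^m$ generates an ideal $\pi_j^{m'}A_j$ with
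$m'<m$. Thus every nonzero element of $R=\bigcup_jA_j$ generates the unit ideal at some
stage. So $R$ is simple, and it is a B\'ezout domain of stable range one because each
$A_j$ is.

For $a\in A_j$, let $\rho_j(a)$ be the rank of its image in $M_{N_j}(L_j)$, divided by
$N_j$. By \eqref{6.1}, the restriction of this representation to $A_{j-1}$ is the direct
sum of $d_j-2$ copies of the preceding representation (with scalars extended) and a
representation of dimension $2N_{j-1}$. Hence $\rho_j(a)\le\rho_{j-1}(a)+2/d_j$ for
$a\in A_{j-1}$. For the element $\pi_i\in A_i$ we have $\rho_i(\pi_i)=0$, and so
$\rho_j(\pi_i)\le2^{-i}$ for all $j\ge i$. A solution of \eqref{1.2} with $a=\pi_i$ lies in
some $A_j$, and taking ranks gives $1\le n2^{-i}$. Thus $s(\pi_i)\ge2^i$.
\end{proof}

\subsection{Stable range two}
A commutative B\'ezout ring is Hermite if and only if it has stable range at most two
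\cite[Theorem 2.1.2]{zab}. This fails without commutativity. The example is a
quaternionic version of the rings of continuous functions studied by Gillman and
Henriksen \cite{gh}.

\begin{theorem}
Let $R$ be the ring of uniformly bounded sequences of continuous functions $S^7\to\bH$,
modulo the sequences tending uniformly to zero. Then every finitely generated one-sided
ideal of $R$ is generated by a central element, and $R$ has stable range two. However, $R$
is neither right nor left Hermite.
\label{T:hermite}
\end{theorem}

\begin{proof}
The ring $R$ is a real Banach algebra. Quaternionic conjugation is an anti-automorphism of
it, so it suffices to argue on the right. Given $a=(a_\nu)$ and $b=(b_\nu)$, put
$$
d_\nu=\big(|a_\nu|^2+|b_\nu|^2\big)^{1/2},\qquad
u_\nu=\frac{a_\nu}{d_\nu+1/\nu},\qquad v_\nu=\frac{b_\nu}{d_\nu+1/\nu}.
$$
These sequences are bounded, $d$ is central, and the equalities $a=du$, $b=dv$,
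$d=a\bar u+b\bar v$ hold in $R$. Hence $aR+bR=dR$.

Suppose that $ax+by+cz=1$, and let $\varepsilon>0$. By smooth approximation and Sard's
theorem, each continuous map $S^7\to\bH^2=\mathbb R^8$ is within $\varepsilon$ of a nowhere
vanishing one. Pushing radially away from the origin, we see that it is within
$2\varepsilon$ of a map of norm at least $\varepsilon$ everywhere. Applying this to each
$(x_\nu,y_\nu)$, we obtain $x',y'\in R$ within $2\varepsilon$ of $x,y$ such that
$\bar x'x'+\bar y'y'$ is a unit. So $px'+qy'=1$ for some $p,q\in R$. The element
$$
(a+czp)x'+(b+czq)y'=ax'+by'+cz
$$
is a unit if $\varepsilon$ is small. Thus the stable range is at most two.

Now let $a,b$ be the coordinate functions on the unit sphere $S^7\subset\bH^2$, regarded as
constant sequences. Suppose that $(a,b)U=(d,0)$ with $U\in\GL_2(R)$, and let $(x,y)^\top$ be
the second column of $U$. This column is left invertible, so $|x_\nu|^2+|y_\nu|^2$ has a
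positive lower bound on $S^7$, uniformly for large $\nu$. Also $r_\nu=ax_\nu+by_\nu$ tends
uniformly to zero. For large $\nu$, the column
$$
w=(x_\nu-\bar ar_\nu,\ y_\nu-\bar br_\nu)^\top
$$
therefore vanishes nowhere, and $(a,b)w=0$. The matrix with columns $(\bar a,\bar b)^\top$ and
$w/|w|$ lies in $\Sp(2)$. This gives a section of the principal $\Sp(1)$-bundle
$\Sp(2)\to S^7$, and hence a homeomorphism $\Sp(2)\cong S^7\times S^3$. That is impossible,
since $\pi_6(\Sp(2))=0$ and $\pi_6(S^3)\cong\mathbb Z/12$; see \cite{bs}. So $R$ is not right
Hermite. Finally, $aR+bR=R$, and over a ring of stable range one such a row can be brought to
$(1,0)$. Hence the stable range is exactly two.
\end{proof}

\end{document}
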